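\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb}
\def\om{\omega}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\ld{\lambda}
\def\Ld{\Lambda}

\begin{document}
\begin{center}
{\bf On the optimal amplification of sound (acoustic phonons) by laser radiation\\
in cylindrical quantum wires with interacting electrons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The amplification of sound by laser radiation is studied in a clean quantum wire, to second order in the electron-phonon coupling and for arbitrary electron-electron interaction, temperature, subband occupation and field strength. A sum rule over the laser frequency is derived. It shows that every mode coupled to the electrons is amplified at some laser frequency when $qx_0=2.4048\ldots$, where $q$ is the wave number of the sound and $x_0$ the oscillation amplitude of the electrons. No smaller amplitude works for all wires and mode profiles. The supremum of the gain over all periodic waveforms is then found exactly. One fixed two-colour waveform gives more than $18\%$ of it in every wire. For long waves in a non-degenerate gas, monochromatic light gives only a fraction of order $s/v_T$, the ratio of the sound velocity to the thermal velocity. Estimates are given for GaAs.
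\end{abstract}

\section*{1. Introduction}

Laser radiation absorbed by free carriers can reverse the sign of the absorption coefficient of sound. The effect has been studied in bulk semiconductors [2], quantum wells [3], and cylindrical [1] and parabolic [4] quantum wires. Ref.~[1] treats independent non-degenerate electrons in a sinusoidal field and gives one formula for weak fields and another for strong fields. Such formulas do not tell us whether amplification survives the electron-electron interaction, what field is sure to produce it, or how large it can be made.

The means of including the interaction are known. In a parabolic band a uniform field moves only the centre of mass [5]. Second-order rates are therefore sums of field-free rates over photon sidebands. This has been used for the heating of interacting electron liquids [6], most recently for Luttinger liquids [7], and the same structure governs photon-assisted tunnelling [8]. The sideband formula of Section 2 is an instance of it and is not claimed as new.

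In this paper we use that formula to answer the three questions without solving the many-body problem. Section 3 gives a sum rule, a guaranteed gain and the smallest universal amplitude for monochromatic light. Section 4 optimizes the waveform. To our knowledge the results of these two sections are new.

\section*{2. Quantum transport equation for acoustic phonons with interacting electrons}

We set $\hbar=1$. Take $N$ electrons of effective mass $m$ in a cylinder of radius $R$ with an impenetrable wall, periodic along its axis $z$ with length $L$. With $\vec r$ the transverse coordinate,
$$H_0=\sum_j\frac{\vec p_j^{\,2}}{2m}+\sum_{i<j}V(\vec r_i,\vec r_j,z_i-z_j).$$
The interaction $V$ is real and spin independent, bounded or with a Coulomb singularity, and of any strength. The eigenstates $|a\rangle$ of $H_0$ have energies $E_a$ and Gibbs weights $w_a$ at temperature $T\ge0$. A phonon mode with axial wave number $q>0$, frequency $\om=sq>0$ and smooth transverse profile $f$ couples to
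$$\rho^+=\sum_jf(\vec r_j)e^{iqz_j}.$$
This covers confined modes as well as bulk plane waves, $f=e^{i\vec q_\perp\cdot\vec r}$.

The laser field $F(t)$ is uniform and directed along the wire. We describe it by the displacement $x(t)$ of a free electron, $m\ddot x=eF$, and write
$$qx(t)=\varphi(\Om t+\theta_0).$$
The \emph{waveform} $\varphi$ is smooth and $2\pi$-periodic, so there is no mean drift. The light is not phase locked to the sound, and we average over $\theta_0$. With $P$ the total axial momentum, the Hamiltonian is
\begin{equation}
H(t)=H_0+\dot xP+\tfrac12Nm\dot x^2+\om b^+b+Cg(t)(\rho^+b+\rho b^+).
\end{equation}
The factor $g(t)=e^{-\eta^2t^2}$ limits the interaction to a time $\tau=\int g^2dt$, as for a sound pulse. It makes all rates well defined in a finite wire. The usual golden rule corresponds to $L\to\infty$ followed by $\eta\to0$. None of the numerical constants in our bounds depends on $N$, $L$ or $\eta$.

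Since $[H_0,P]=0$, the laser alone leaves the Gibbs state unchanged. The transformation $e^{ix(t)P}$ and a phase factor remove the second and third terms of (1). They replace $\rho^+$ by $e^{i\varphi}\rho^+$. Expand
\begin{equation}
e^{i\varphi(\theta)}=\sum_\nu c_\nu e^{i\nu\theta},\qquad p_\nu=|c_\nu|^2,\qquad\sum_\nu p_\nu=1 .
\end{equation}
Starting from $n$ phonons, the first-order amplitude for absorbing one in the transition $a\to a'$ is
$$-iC\sqrt n\,\rho^+_{a'a}\sum_\nu c_\nu e^{i\nu\theta_0}\int g(t)e^{i(E_{a'a}-\om+\nu\Om)t}dt,\qquad E_{a'a}=E_{a'}-E_a .$$
In its squared modulus the average over $\theta_0$ removes the cross terms. Also $|\int ge^{iEt}dt|^2=2\pi\tau\delta_\eta(E)$, where $\delta_\eta$ is the normalized Gaussian of variance $\eta^2$. The reverse transition has the same probability with $n+1$ in place of $n$. Subtracting absorption from emission, we obtain the change of the mean phonon number to order $C^2$:
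\begin{equation}
\frac{\Delta n}{\tau}=-2\alpha n+\Gamma,\qquad G\equiv-\alpha=\sum_{\nu=-\infty}^{\infty}p_\nu A(\nu\Om-\om).
\end{equation}
Here $\Gamma\ge0$ is the spontaneous emission rate, $\alpha$ is the absorption coefficient, $G$ is the gain, and
\begin{equation}
A(E)=\pi C^2\sum_{E_{a'}>E_a}(w_a-w_{a'})\,|\rho^+_{a'a}|^2\big[\delta_\eta(E-E_{a'a})-\delta_\eta(E+E_{a'a})\big].
\end{equation}
In collecting terms we used $\rho^+_{a'a}=\rho^+_{aa'}$. This holds because the eigenfunctions of $H_0$ can be chosen real and $\rho^+$ is a multiplication operator. Without light, $\alpha=A(\om)$. For $V=0$ and a sinusoidal field, the golden-rule limit of (3) is Eq.~(3) of [1].

We shall use only the following properties of $A$.

(a) By (4), $A$ is smooth and odd, tends to zero at infinity, and is non-negative for $E>0$.

(b) The bracket in (4), multiplied by $E$ and integrated over $E>0$, gives $E_{a'a}$. This leads to the $f$-sum rule
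\begin{equation}
M\equiv\int_0^\infty\! EA\,dE=\frac{\pi C^2}2\big\langle[\rho,[H_0,\rho^+]]\big\rangle=\frac{\pi C^2}{2m}\Big\langle\sum_j\big(q^2|f|^2+|\nabla f|^2\big)(\vec r_j)\Big\rangle .
\end{equation}
We consider modes which overlap the electrons, so $M>0$. For a plane wave $M=\pi C^2N(q^2+q_\perp^2)/2m$, whatever $V$ and $T$ are.

(c) The integral $\int(1+E^2)|A|\,dE$ is finite. Indeed $\rho^+$ is bounded, $[H_0,\rho^+]$ is a first-order differential operator, and the mean kinetic energy is finite.

For quantitative bounds we also use the characteristic energy $\bar E$ defined by
$$\bar E^2=M^{-1}\int_0^\infty E^3A\,dE .$$
Statements involving $\bar E$ assume that it is finite. For $f=1$ the third-moment sum rule [9] gives, with $\ep_q=q^2/2m$ and $\langle v_z^2\rangle$ the mean square axial velocity of an electron,
\begin{equation}
\bar E^2=\ep_q^2+3q^2\langle v_z^2\rangle+\frac1{Nm}\Big\langle\sum_{i\ne j}[1-\cos q(z_i-z_j)]\,\partial_z^2V\Big\rangle+3\eta^2 .
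\end{equation}
The last term comes from the Gaussian in (4).

\section*{3. The amplification of sound in quantum wires with monochromatic radiation}

Let $\varphi=\xi\sin\theta$, where $\xi=qx_0=|e|qF_0/m\Om^2$ and $F_0$ is the field amplitude. In the notation of [1], $\xi=\ld/\Om$. Then $p_\nu=J_\nu^2(\xi)$, and (3) becomes
\begin{equation}
G=D(\Om)-J_0^2(\xi)A(\om),\qquad D(\Om)=\sum_{\nu\ge1}J_\nu^2(\xi)\big[A(\nu\Om-\om)-A(\nu\Om+\om)\big].
\end{equation}
We vary $\Om$ at fixed $\xi$.

\medskip\noindent\emph{Sum rules.} Let $u(\Om)$ be even, with $|u|\le{\rm const}\,(1+\Om^2)$. Since $A$ is odd,
$$\int_0^\infty u(\Om)\big[A(\nu\Om-\om)-A(\nu\Om+\om)\big]d\Om=\int_{-\infty}^\infty u(\Om)A(\nu\Om-\om)\,d\Om .$$
Substitute $E=\nu\Om-\om$ and fold the integral onto $E>0$. Property (c) allows summation over $\nu$ under the integral, and we obtain
\begin{equation}
\int_0^\infty uD\,d\Om=\sum_{\nu\ge1}\frac{J_\nu^2(\xi)}\nu\int_0^\infty A(E)\Big[u\Big(\frac{E+\om}\nu\Big)-u\Big(\frac{E-\om}\nu\Big)\Big]dE .
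\end{equation}
The choices $u=1$ and $u=\Om^2$ give
\begin{equation}
\int_0^\infty D\,d\Om=0,\qquad\int_0^\infty\Om^2D\,d\Om=4\om MW(\xi),\qquad W(\xi)=\sum_{\nu\ge1}\frac{J_\nu^2(\xi)}{\nu^3}.
\end{equation}
Thus for every $\xi>0$ the function $D$ is positive on some interval of frequencies.

Now take $\xi=\xi_0=2.4048\ldots$, the first zero of $J_0$. The zero-photon term of (7) disappears, as in dynamic localization [10]. Hence $G=D$, and the mode is amplified on that interval.

This is not an effect of very slow driving only. Write $y_+=\max(y,0)$ and take $u=(\Om^2-\Om_0^2)_+$. Every bracket in (8) is then non-negative, and the one with $\nu=1$ is positive for $E>\Om_0-\om$. So amplification occurs above any $\Om_0>\om$ such that $A$ does not vanish identically above $\Om_0-\om$.

\medskip\noindent\emph{Size of the gain.} Take $u(\Om)=h(\Om^2)$ with $h(y)=y(\Ld^2-y)_+$. We have $h'(y)\ge\Ld^2-2y$ on both sides of $y=\Ld^2$. Integrating from $y_1=(E-\om)^2/\nu^2$ to $y_2=(E+\om)^2/\nu^2$,
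$$h(y_2)-h(y_1)\ge(y_2-y_1)(\Ld^2-y_1-y_2)\ge\frac{4E\om}{\nu^2}\big[\Ld^2-2(E^2+\om^2)\big].$$
Choose $\Ld^2=\frac{10}3(\bar E^2+\om^2)$. Then (8) gives $\int_0^\infty uD\,d\Om\ge\frac85\om MW\Ld^2$, while $\int_0^\infty u\,d\Om=\frac2{15}\Ld^5$. The weight $u$ is non-negative, so there is a frequency $0<\Om<\Ld$ at which
\begin{equation}
G\ge\frac{12\,\om MW(\xi)}{\Ld^3}-J_0^2(\xi)A(\om).
\end{equation}
Since $J_1(\xi_0)=0.5191\ldots$ and $J_2(\xi_0)=0.4317\ldots$, we have $12W(\xi_0)>3.5$.

For a bound in the other direction put $S=\sup_E[-A'(E)]$. Each bracket in (7) is at most $2\om S$, and $2\sum_{\nu\ge1}J_\nu^2=1-J_0^2$. Hence at every frequency
\begin{equation}
G\le[1-J_0^2(\xi)]\,\om S-J_0^2(\xi)A(\om).
\end{equation}

\medskip\noindent\emph{The amplitude $\xi_0$ cannot be lowered.} Fix $\xi_1<\xi_0$, and also $q$, $\om$ and $\eta>0$. For $\xi\le\xi_1$ we have $J_0^2(\xi)\ge J_0^2(\xi_1)>0$. By (11) it suffices to find a wire and a profile with $\om S<J_0^2(\xi_1)A(\om)$.

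Take one electron at $T=0$. Let $\chi_l\propto J_0(j_lr/R)$ be the normalized axially symmetric transverse states, where $j_l$ are the zeros of $J_0$. Choose a finite sum $f=\sum_l\gamma_l\chi_l/\chi_1$. It is smooth up to the wall, because $\chi_1$ has no zero inside the wire and a simple zero at $r=R$. Eq.~(4) becomes
$$A(E)=\pi C^2\sum_l|\gamma_l|^2[\delta_\eta(E-\Delta_l)-\delta_\eta(E+\Delta_l)],\qquad\Delta_l=\ep_q+\frac{j_l^2-j_1^2}{2mR^2}.$$
Let $B(E)$ be the odd function which vanishes on $[0,\ep_q]$, rises linearly to 1 at $2\ep_q$, falls linearly to 0 at $2\ep_q+E_1$, and vanishes beyond. Put $\pi C^2|\gamma_l|^2=B(\Delta_l)(\Delta_{l+1}-\Delta_l)$.

On a bounded energy interval the spacings $\Delta_{l+1}-\Delta_l$ are $O(1/R)$. So $A$ and $A'$ are Riemann sums which, as $R\to\infty$, converge uniformly to the convolutions $\delta_\eta*B$ and $\delta_\eta*B'$. Now $\delta_\eta*B'\ge-1/E_1$ everywhere, whereas
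$$(\delta_\eta*B)(\om)=\int_0^\infty B(E)[\delta_\eta(\om-E)-\delta_\eta(\om+E)]dE$$
is positive and increases with $E_1$. Taking first $E_1$ and then $R$ large makes $\om S/A(\om)$ as small as we wish. We have proved the following.

\medskip\noindent{\bf Result 1.} \emph{The sum rules (9) and the bounds (10), (11) hold for any interaction, temperature and field amplitude. At $qx_0=\xi_0$ every mode is amplified on an interval of laser frequencies, and the gain exceeds $3.5\,\om M/\Ld^3$ at some $\Om<\Ld$. For each $\xi_1<\xi_0$ there are a wire and a smooth mode profile for which sound is absorbed at all $\Om$ and all $qx_0\le\xi_1$.}

\medskip\noindent\emph{The multiphoton limit.} Let $\Om\to0$ at fixed $\ld=\xi\Om$. By Neumann's addition theorem,
$$\sum_\nu J_\nu^2(\ld/\Om)e^{i\nu\Om t}=J_0\Big(\frac{2\ld}\Om\sin\frac{\Om t}2\Big)\to J_0(\ld t).$$
So the distribution of $\nu\Om$ converges to the density $\Pi(y)=1/(\pi\sqrt{\ld^2-y^2})$ on $|y|<\ld$. This is the approximation used in Section 4 of [1]. As $A$ is bounded and continuous, $G$ tends to
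$$G_\infty(\ld)=\int A(E)\Pi(E+\om)\,dE .$$

If $\bar E$ is finite, (4) gives $\int_0^\infty E^3|A'|\,dE<\infty$, and therefore $A(E)=o(E^{-3})$. The region $|E|>\ld/2$ thus contributes $o(\ld^{-3})$. For $\ld>4\om$ the mean value theorem, applied in the variable $y^2$, turns the rest into
$$\int_0^{\ld/2}A(E)[\Pi(E+\om)-\Pi(E-\om)]\,dE=\frac{2\om}{\pi\ld^3}\int_0^{\ld/2}\frac{EA(E)}{(1-\zeta)^{3/2}}\,dE ,$$
where $0\le\zeta\le(E+\om)^2/\ld^2\le9/16$. Dominated convergence gives the next result.

\medskip\noindent{\bf Result 2.} \emph{For finite $\bar E$,}
\begin{equation}
G_\infty(\ld)=\frac{2\om M}{\pi\ld^3}\,[1+o(1)],\qquad\ld\to\infty .
\end{equation}
\emph{In the multiphoton limit a sufficiently strong field therefore always amplifies. For a plane wave the leading term depends neither on the temperature nor on the interaction.}

\section*{4. The amplification of sound in quantum wires with two-colour and shaped radiation}

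The gain of Section 3 carries the small factor $\om$, because the sidebands $\nu$ and $-\nu$ have equal weights and nearly cancel. An asymmetric waveform avoids this cancellation.

Let $A_m=A(E_m)$, with $E_m>0$, be the maximum of $A$. For any $Y>0$,
$$M(Y-\bar E^2)=\int_0^\infty E(Y-E^2)A\,dE\le A_m\int_0^{\sqrt Y}E(Y-E^2)\,dE=\frac{A_mY^2}4 .$$
With $Y=2\bar E^2$ this gives
\begin{equation}
A_m\ge M/\bar E^2 ,
\end{equation}
a bound which lacks the factor $\om/\Ld$ of (10).

By (2) and (3), $G\le A_m$ for every waveform and frequency. Now tune the laser to $\Om=E_m+\om$. The term $\nu=1$ of (3) equals $p_1A_m$. The terms $\nu\ge2$ are non-negative by (a). Each term with $\nu\le0$ is at least $-p_\nu A_m$. Hence
\begin{equation}
G\ge\Big(p_1-\sum_{\nu\le0}p_\nu\Big)A_m=\Big(2p_1+\sum_{\nu\ge2}p_\nu-1\Big)A_m .
\end{equation}
The factor in brackets depends only on the waveform. To make it large we borrow the sawtooth phase modulation of serrodyne frequency shifting [11].

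\medskip\noindent\emph{Shaped radiation.} For $0<\kappa<1$ take $\varphi(\theta)=2\arg(1+\kappa e^{i\theta})$. The velocity $\dot x$ is then a train of Lorentzian pulses, of the kind introduced for mesoscopic conductors in [12], with its mean subtracted. We have
$$e^{i\varphi}=\frac{1+\kappa e^{i\theta}}{1+\kappa e^{-i\theta}}=\kappa e^{i\theta}+(1-\kappa^2)\sum_{k\ge0}(-\kappa)^ke^{-ik\theta}.$$
So $p_1=\kappa^2$, and (14) gives $G\ge(2\kappa^2-1)A_m$. This tends to $A_m$ as $\kappa\to1$.

\medskip\noindent\emph{Two colours.} Keep only the first two harmonics of the sawtooth:
\begin{equation}
\varphi(\theta)=2\sin\theta-\sin2\theta .
\end{equation}
Then $c_\nu=\sum_kX_{\nu+2k}Y_k$, with $X_n=J_n(2)$ and $Y_k=J_k(1)$. The tables [13] give
\begin{align*}
X_0,\ldots,X_5&=0.22389,\ 0.57672,\ 0.35283,\ 0.12894,\ 0.03400,\ 0.00704,\\
Y_0,\ldots,Y_4&=0.76520,\ 0.44005,\ 0.11490,\ 0.01956,\ 0.00248.
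\end{align*}
Retaining the terms with $|n|\le5$,
\begin{align*}
c_1&\simeq X_1(Y_0+Y_1)+X_3(Y_1-Y_2)+X_5(Y_2+Y_3)=0.7380,\\
c_2&\simeq-X_0Y_1+X_2(Y_0+Y_2)+X_4(Y_1-Y_3)=0.2263,\\
c_3&\simeq-X_1(Y_1+Y_2)+X_3(Y_0+Y_3)+X_5(Y_1-Y_4)=-0.2158.
\end{align*}
(The value $c_1\approx0.74$ is familiar from two-harmonic bunching of electron beams.) Every omitted term has $|n|\ge6$ and $|k|\ge2$. Since $|X_n|\le1/|n|!$ and $|Y_k|\le1/8$ for such $k$, the error in each line is below $5\times10^{-4}$, rounding included. Therefore
$$2p_1+p_2+p_3-1>2(0.737)^2+(0.225)^2+(0.215)^2-1>0.18 ,$$
and (14) gives $G>0.18A_m$.

\medskip\noindent\emph{One colour.} Only the terms $\nu\ge1$ of (3) can be positive, and for a sinusoidal field their total weight is at most $1/2$. Together with (11), this gives
\begin{equation}
G\le\min(A_m/2,\ \om S)\qquad\hbox{for all }\xi\hbox{ and }\Om .
\end{equation}

To see how small this can be, take the independent non-degenerate electrons of [1], with $f=1$, in the golden-rule limit. There are no intersubband transitions. An electron of axial velocity $v$ absorbs the energy $\ep_q+qv$, and $v$ is Gaussian with variance $v_T^2=k_BT/m$. With $\sigma=qv_T$,
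\begin{equation}
A(E)=\frac M{\ep_q}[\delta_\sigma(E-\ep_q)-\delta_\sigma(E+\ep_q)]=-\frac M{\ep_q}\int_{-\ep_q}^{\ep_q}\delta_\sigma'(E+y)\,dy .
\end{equation}
It follows that $S\le2M\max\delta_\sigma''=4\exp(-3/2)M/(\sqrt{2\pi}\sigma^3)<0.357M/\sigma^3$. If $\ep_q\le\sigma$, then $\bar E^2=3\sigma^2+\ep_q^2\le4\sigma^2$. Eqs.~(13) and (16) now give
\begin{equation}
G\le1.43\,\frac s{v_T}\,A_m .
\end{equation}
For $\ep_q/\sigma\to0$ we have $A_m\simeq2M\max|\delta_\sigma'|\simeq0.484M/\sigma^2$, and the constant $1.43$ may be replaced by $0.74$. We collect these statements.

\medskip\noindent{\bf Result 3.} \emph{For any interaction, temperature and mode, the supremum of the gain over all periodic waveforms and frequencies equals $A_m$. It is at least twice the gain of any monochromatic field. The two-colour waveform (15), at $\Om=E_m+\om$, gives $G>0.18A_m$ in every wire. Monochromatic light guarantees no fixed fraction of $A_m$, since $s/v_T$ in (18) can be arbitrarily small.}

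\section*{5. Discussion}

The monophoton formula of [1] is proportional to $\xi^2$ and omits the zero-photon term $A(\om)$. This is justified when the wire is almost transparent to the mode in the dark. Eq.~(10) keeps that term and, as $W\ge J_1^2$, gives a sufficient condition for amplification at any field strength:
$$\frac{J_1^2(\xi)}{J_0^2(\xi)}>\frac{\Ld^3A(\om)}{12\,\om M}.$$
When $A(\om)$ is small, a weak field suffices.

The zero-photon term cannot always be dropped. For the gas (17) with $\ep_q,\om\ll\sigma$ we have $A(\om)\simeq0.798\,\om M/\sigma^3$ and $\Ld^2\simeq10\sigma^2$. The sufficient condition becomes $J_1^2/J_0^2>2.11$, which holds at $\xi=1.8$. On the other hand (11) excludes amplification when $J_0^2>0.31$, and hence for all $\xi\le1.4$. The two general bounds thus place the threshold between $1.4$ and $1.8$. In particular, $\om\ll\Om$ alone does not imply amplification.

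As an illustration take GaAs, with $m=0.067m_0$, $s=5.2$ km/s, $T=20$ K and $q=2\times10^7\ {\rm m}^{-1}$. Then $v_T\approx67$ km/s and $\ep_q/\sigma\approx0.26$. In the model (17), the waveform (15) has $\Om/2\pi\approx0.23$ THz. Its fundamental and second harmonic have amplitudes of about $0.8$ and $1.6$ kV/cm. Its gain is at least about 3 times that of the best monochromatic field of any frequency and intensity. For shaped radiation the guaranteed factor approaches about 17. Both factors grow as $v_T/s$.

A steady drift with velocity $v$ gives the Cherenkov gain [14], which in our notation is $A(qv-\om)$. Its maximum is also $A_m$. Result 3 therefore shows that light can come arbitrarily close to the best drift amplifier without a mean drift, and cannot exceed it.

The results concern the electronic part of the gain, from which lattice losses must be subtracted. They assume a parabolic band, a uniform axial field and weak electron-phonon coupling. Impurities and the other phonon modes, which heat the electrons [6,7], are not included, so the interaction time must be short compared with the corresponding relaxation times. The example showing that $\xi_0$ is optimal uses a specially constructed profile and a finite pulse. Particular modes can have lower thresholds, as the gas (17) does.

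\section*{6. Conclusion}

The following statements hold for arbitrary interaction and temperature.
\begin{enumerate}
\item The photon-assisted part of the gain obeys the sum rules (9). Every mode coupled to the electrons can be amplified at $qx_0=2.4048\ldots$, and no smaller amplitude is universal. For finite $\bar E$, Eq.~(10) bounds the gain from below and the required frequency from above.
\item For finite $\bar E$, the multiphoton gain in a strong field approaches $2\om M/\pi\ld^3$.
\item The supremum of the gain over periodic fields is the peak value $A_m$ of the field-free response. Two phase-locked colours always give more than $18\%$ of it, whereas one colour may give only a fraction of order $s/v_T$.
\end{enumerate}

\section*{Reference}
\begin{enumerate}
\item[{[1]}] Nguyen Quoc Hung, Nguyen Vu Nhan, Nguyen Quang Bau, arXiv:cond-mat/0204563 (2002).
\item[{[2]}] E. M. Epshtein, Pis'ma Zh. Eksp. Teor. Fiz. 13 (1971) 511; Izv. VUZ Radiofizika 18 (1975) 785.
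\item[{[3]}] P. Zhao, Phys. Rev. B 49 (1994) 13589.
\item[{[4]}] \emph{Theory of amplification of sound (acoustic phonons) by absorption of laser radiation in quantum wires with parabolic potential}, arXiv:cond-mat/0204260 (2002).
\item[{[5]}] W. Kohn, Phys. Rev. 123 (1961) 1242; W. C. Henneberger, Phys. Rev. Lett. 21 (1968) 838.
\item[{[6]}] X. L. Lei, S. Y. Liu, Phys. Rev. B 72 (2005) 075345.
\item[{[7]}] Z. Lin, H. Guo, W. Yang, Z. Sun, \emph{Dynamical freezing of electron liquids driven by strong light}, arXiv:2612.32194 (2026).
\item[{[8]}] P. K. Tien, J. P. Gordon, Phys. Rev. 129 (1963) 647; I. Safi, arXiv:1401.5950 (2014).
\item[{[9]}] R. D. Puff, Phys. Rev. 137 (1965) A406.
\item[{[10]}] D. H. Dunlap, V. M. Kenkre, Phys. Rev. B 34 (1986) 3625.
\item[{[11]}] R. C. Cumming, Proc. IRE 45 (1957) 175; D. M. S. Johnson, J. M. Hogan, S.-w. Chiow, M. A. Kasevich, arXiv:0909.1834 (2009).
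\item[{[12]}] D. A. Ivanov, H. W. Lee, L. S. Levitov, Phys. Rev. B 56 (1997) 6839.
\item[{[13]}] M. Abramowitz, I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards (1964), Chapter 9.
\item[{[14]}] A. R. Hutson, J. H. McFee, D. L. White, Phys. Rev. Lett. 7 (1961) 237; E. Chatterjee, D. Soh, M. Eichenfield, arXiv:2510.09248 (2025).
\end{enumerate}

\end{document}
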